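\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\strain}{\boldsymbol{\epsilon}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Irreversibility increases the toughness of the \\[6pt] \boldmath{$AT_2$} fourth-order phase-field model of brittle fracture}

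\vspace{20pt}

\begin{small}
\noindent{\bf Abstract.}
Phase-field energies for brittle fracture are normalized so that an optimal diffuse crack costs $G_c$ per unit length. It is commonly inferred, from $\Gamma$-convergence, that propagating cracks dissipate the same amount as the internal length vanishes. We prove that this is false for the fourth-order $AT_2$ model in plane elasticity, with a non-increasing degradation function and irreversibility imposed by monotonicity of the phase field. There is a constant $\theta>0$, independent of the internal length, the specimen and the loading, such that steady-state propagation dissipates in the limit at least $(1+\theta)G_c$ per unit length of new crack. For the staggered scheme with irreversibility enforced at each iteration, the same bound holds for the released energy, with no assumption on time steps, crack path or stability. Hence this scheme cannot converge to a Griffith evolution with toughness $G_c$ and a crack growing inside the body. The proof combines a Liouville theorem for equilibria lying below the optimal profile with a dissipation estimate for monotone sequences of supersolutions of the plate equation.

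\bigskip
\noindent{\bf AMS Subject Classification.} 74R10, 49J45, 35B25, 35B53.
\end{small}

\section*{Introduction}

In the variational theory of brittle fracture \cite{FM}, a crack absorbs an energy $G_c$, the {\it toughness}, per unit length. The phase-field approach \cite{BFM}, built on \cite{AT}, replaces the crack with a function $v$ which is close to $1$ in a layer of width $\eps$ around the crack and close to $0$ elsewhere. The energy reads
$$
\F_\eps(\bu,v)=\E_\eps(\bu,v)+G_c\,\K_\eps(v),\qquad
\K_\eps(v)=\frac1{c_\rho}\int_\Omega\left(\eps^{-1}\phi(v)+\eps|\nabla v|^2+\rho\,\eps^3|\Delta v|^2\right)dx ,
$$
where $\E_\eps$ is the degraded elastic energy. The choices $\phi(v)=v$ and $\phi(v)=v^2$ give the $AT_1$ and $AT_2$ models. The case $\rho>0$, introduced for $AT_2$ in \cite{BHLV}, is called fourth-order. The constant $c_\rho$ is the energy of the one-dimensional {\it optimal profile} $w_*$, and this normalization produces the toughness $G_c$ in the $\Gamma$-limit \cite{AT,BEZ,N,GMNPR}.

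$\Gamma$-convergence describes global minimizers. Simulations compute instead {\it evolutions} of equilibria, subject to the irreversibility constraint $\dot v\ge0$. Their accuracy is measured by the {\it effective toughness} $G_c^{\rm eff}$, i.e., the dissipated energy divided by the crack length. Greco, Maggiorelli, Negri, Patton and Reali \cite{GMNPR} compare the second- and fourth-order $AT_1$ and $AT_2$ models in these terms, and find $AT_1$ more accurate. They appeal to $\Gamma$-convergence for the limit $G_c^{\rm eff}\to G_c$, as mesh size and internal length vanish. This inference requires that a moving tip leave behind it the optimal profile. Whether it does so is the subject of the present work.

The available results do not decide the question. Giacomini \cite{G} proved convergence to the sharp crack evolution, with toughness $G_c$, for {\it globally minimizing} evolutions of the second-order $AT_2$ model in antiplane shear. For evolutions of equilibria, the analysis in \cite{KN,AN,MN} is carried out at fixed $\eps$. The derivation of Griffith's law by Sicsic and Marigo \cite{SM} takes the one-dimensional profile of the damage band as a hypothesis. Likewise, the theorems on limits of critical points in \cite{BMR,BRR} assume convergence of the energy, or of its phase-field part. In the opposite direction, it is known that irreversibility can spoil the optimal profile when a crack nucleates in a one-dimensional bar \cite{PM,LHKB}; see also \cite{R} for one-dimensional critical points with an obstacle. These are the closest results we know, and they do not concern propagation.

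\bigskip

We show that for the fourth-order $AT_2$ model the answer is negative, by a margin which does not vanish with $\eps$. For steady-state evolutions we prove that
$$
\liminf_{\eps\to0}G_c^{\rm eff}\ \ge\ (1+\theta)\,G_c ,
$$
where $\theta>0$ depends only on $\rho$ and on the elastic moduli. No discretization in space is involved, so the error is not an effect of the mesh. For the staggered scheme with irreversibility at each iteration, we obtain the same bound on the released energy without assuming that propagation is stable.

The heuristic reason is simple. At distance $R\eps$ from a loaded tip, the singular stress produces in $AT_2$ a damage of order $1/R$. This is far above the exponential tail of $w_*$, and irreversibility preserves it. A proof, however, cannot assume that there is a tip, or that it is loaded at scale $\eps$. The crack may grow at many places at once, and the driving force may concentrate where $v\approx1$, where the elastic energy gives no control. We therefore use two facts which hold for any geometry. First, an equilibrium in the whole plane which lies below $w_*$ is stress-free. Second, along a monotone evolution lying below $w_*$, little energy can be dissipated in the region where $v\approx1$. The second fact relies on the fourth-order term, through the regularity of supersolutions familiar from the obstacle problem for plates \cite{Fr}.

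The model is introduced in \S\ref{s.model} and the results are stated in \S\ref{s.main}. The two facts above rest on the estimates of \S\ref{s.tools}, and the proofs are completed in \S\ref{s.proof}. In \S\ref{s.concl} we discuss what remains open.

\section{Phase-field energy and governing equations}\label{s.model}

\subsection{Energy}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $\V=\{v\in H^1(\Omega):\Delta v\in L^2(\Omega)\}$. Note that $\V\subset H^2_{\rm loc}(\Omega)\subset C(\Omega)$. For $\bu\in H^1(\Omega;\R^2)$ and $0\le v\in\V$ we set $\F_\eps=\E_\eps+G_c\K_\eps$, where
$$
\E_\eps(\bu,v)=\int_\Omega\psi_\eps(v)\,W(\strain(\bu))\,dx,\qquad
\K_\eps(v)=\frac1{c_\rho}\int_\Omega\left(\eps^{-1}v^2+\eps|\nabla v|^2+\rho\,\eps^3|\Delta v|^2\right)dx .
$$
Here $\rho>0$ is fixed, $\strain(\bu)$ is the linearized strain, and $W(\strain)=\mu|\strain_d|^2+\kappa|\strain_v|^2$, with $\mu,\kappa>0$, is the isotropic elastic energy density, without tension-compression split. The degradation function is
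$$
\psi_\eps(v)=(1-v)_+^2+\eta_\eps,\qquad 0<\eta_\eps\to0 .
$$
We write $\K_\eps(v;U)$ when the integral is restricted to a set $U$. The normalizing constant is
\begin{equation}\label{e.crho}
c_\rho=\min\{K(w):w\in H^2(\R),\ w\ge0,\ w(0)\ge1\},\qquad K(w)=\int_\R\left(w^2+|w'|^2+\rho|w''|^2\right)dt .
\end{equation}

\begin{remark}\label{r.upper}\normalfont
Fourth-order equations do not preserve the bound $v\le1$. In \cite{GMNPR} it is imposed as a constraint. Here, instead, the degradation function is continued by a constant for $v>1$. The two functionals agree for $0\le v\le1$, and have the same optimal profile (Lemma \ref{l.profile}). The absence of an upper constraint is used in the proof.
\end{remark}

\subsection{Evolution law}

We consider three standard notions of evolution, each starting from some $0\le v_0\in\V$ and driven by Dirichlet data on a part $\partial_D\Omega$ of the boundary. The derivative $\partial_v\F_\eps$ is viewed as a distribution in $\Omega$, which is a Radon measure whenever it is non-negative.

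\begin{itemize}
\item[(E)] {\it Steady-state evolution} \cite[\S1.2]{GMNPR}. The functions $\bu\in C([0,T];H^1(\Omega;\R^2))$ and $v\in W^{1,1}(0,T;\V)$ satisfy
$$
\partial_{\bu}\F_\eps(\bu(t),v(t))=0,\qquad \lambda(t):=\partial_v\F_\eps(\bu(t),v(t))\ge0\qquad\text{in }\Omega
$$
for every $t$, while $\dot v(t)\ge0$ and $\dot v(t)\lambda(t)=0$ for a.e.\ $t$.

\item[(S1)] {\it Staggered scheme, iterated to convergence} \cite{BFM,GMNPR}. For $k=1,\dots,N$, the displacement $\bu_k$ minimizes $\E_\eps(\cdot,v_k)$ with $\bu=\bg_k$ on $\partial_D\Omega$, and $v_k$ minimizes $\F_\eps(\bu_k,\cdot)$ over $\{v\in\V:v\ge v_{k-1}\}$.

\item[(S2)] {\it Staggered scheme, irreversible at each iteration} \cite{KN,AN}. The same as (S1), except that $\bu_k$ minimizes $\E_\eps(\cdot,v_{k-1})$.
\end{itemize}
The scheme (S2) consists of convex problems and is well defined for all data $\bg_k\in H^1(\Omega;\R^2)$. Since $\bg_k=\bg_{k-1}$ is allowed, it includes any number of inner iterations per time step. The next definition isolates what the three notions have in common.

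\begin{definition}\label{d.chain}
A {\em chain} in an open set is a finite sequence $0\le v_0\le v_1\le\dots\le v_N$ in $H^2_{\rm loc}$, together with displacements $\bu_1,\dots,\bu_N$ in $H^1_{\rm loc}$, such that for $k=1,\dots,N$
$$
\partial_{\bu}\F_\eps(\bu_k,\tilde v_k)=0,\qquad \lambda_k:=\partial_v\F_\eps(\bu_k,v_k)\ge0 ,
$$
where $\tilde v_k$ is either $v_{k-1}$ or $v_k$. Setting $\delta_k=v_k-v_{k-1}$, its {\em defect} with threshold $\theta>0$ is the measure
$$
\D^\theta_\eps(U)=\frac1{c_\rho\,\eps}\int_U\Big(\max_k\delta_k-\theta\Big)_+^2dx+\frac1{G_c}\sum_k\int_U\delta_k\,d\lambda_k .
$$
\end{definition}

The first term of the defect detects large increments, and the second detects growth without driving force. Both (S1) and (S2) produce chains with $\delta_k\lambda_k=0$. To see this, compare $v_k$ with $v_k+t\chi$ and $v_k-t\chi\delta_k$, for $0\le\chi\in C_c^\infty(\Omega)$ and small $t>0$. Hence, for both schemes,
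\begin{equation}\label{e.defect}
\D^\theta_\eps(U)\le\sum_k\K_\eps(\delta_k;U),\qquad\text{and}\qquad \D^\theta_\eps(U)=0\quad\text{if }\delta_k\le\theta\text{ in $U$ for every }k .
\end{equation}

\section{Statement of the main result}\label{s.main}

For a measurable function $\bu$, the jump set $J_{\bu}$ is the set of points $x\in\Omega$ at which $\bu$ has two different approximate limits $\bu^\pm$ on the two sides of a line through $x$. Suppose that an evolution is given for each $\eps$ in a sequence tending to zero, with final phase field $v^\eps$. We call {\it limit crack} any countable union of sets $J_{\bu}$, where each $\bu$ is the limit in measure of displacements $\bu^\eps\in H^1(\Omega;\R^2)$ with $\sup_\eps\E_\eps(\bu^\eps,v^\eps)<+\infty$. Since $\psi_\eps$ is non-increasing, $\bu^\eps$ may be the displacement at any stage of an evolution with bounded elastic energy. Thus cracks which open and close again are included.

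\begin{theorem}\label{t.main}
There exists $\theta>0$, depending only on $\rho$, $\mu$ and $\kappa$, with the following property. For each $\eps$ let a chain in $\Omega$ be given, with initial and final phase fields $v_0^\eps$ and $v^\eps$, and let $\Gamma$ be a limit crack. If $U\subset\Omega$ is open and $\K_\eps(v_0^\eps;U)\to0$, then
$$
\liminf_{\eps\to0}\left(\K_\eps(v^\eps;U)+\D^\theta_\eps(U)\right)\ \ge\ (1+\theta)\,\H^1(\Gamma\cap U).
$$
\end{theorem}

The usual $\Gamma$-liminf inequality gives this bound with the factor $1$ in place of $1+\theta$. The first consequence concerns the effective toughness.

\begin{corollary}\label{c.steady}
For each $\eps$ consider either a steady-state evolution {\rm(E)}, or an output of {\rm(S1)} whose increments satisfy $\delta_k\le\theta$ in $U$. If $\Gamma$ is a limit crack and $\K_\eps(v_0^\eps;U)\to0$, then
$$
\liminf_{\eps\to0}\ G_c\,\K_\eps(v^\eps;U)\ \ge\ (1+\theta)\,G_c\,\H^1(\Gamma\cap U).
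$$
\end{corollary}

The second consequence needs no assumption on the evolution. Let the initial crack $\Gamma_0$ be a finite, possibly empty, union of segments in $\Omega$. We assume that it is represented optimally and that the body is initially unloaded:
\begin{equation}\label{e.init}
v_0^\eps\ge1\ \text{ on }\Gamma_0,\qquad\K_\eps(v_0^\eps)\to\H^1(\Gamma_0),\qquad\bu_0=\bg_0=0 .
\end{equation}
The discrete work of the loads is
$$
\mathcal W_\eps=\sum_{k=1}^N\big(\E_\eps(\bu_{k-1}+\bg_k-\bg_{k-1},v_{k-1})-\E_\eps(\bu_{k-1},v_{k-1})\big).
$$

\begin{corollary}\label{c.scheme}
Assume \eqref{e.init} and run the scheme {\rm(S2)}, with any number $N$ of steps and any data $\bg_k$, both possibly depending on $\eps$. Then, for every limit crack $\Gamma$,
$$
\liminf_{\eps\to0}\big(\mathcal W_\eps-\E_\eps(\bu_N,v_N)\big)\ \ge\ (1+\theta)\,G_c\,\H^1(\Gamma\setminus\Gamma_0).
$$
\end{corollary}

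\begin{remark}\normalfont
Griffith's energy balance states that the work of the loads minus the elastic energy equals $G_c\H^1(\Gamma\setminus\Gamma_0)$. It holds in stable propagation, and for the globally minimizing evolutions of \cite{FM}. Consider a sharp crack evolution satisfying this balance, whose crack $\Gamma$ is the union of the jump sets at countably many times, lies in $\Omega$ and grows by a positive length. By Corollary \ref{c.scheme}, its displacements, work and elastic energy cannot all be limits of those computed by (S2), whatever the time steps.

Similarly, by Corollary \ref{c.steady}, solutions of (S1) can recover the toughness $G_c$ only through increments larger than $\theta$. In particular, globally minimizing evolutions can do so only by jumping, even if the limit crack grows continuously.
\end{remark}

\section{Optimal profile and unilateral equilibria}\label{s.tools}

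From here until \S\ref{s.end} we take $\eps$ as the unit of length. More precisely, we replace $v$ by $v(x_0+\eps x)$ and $\bu$ by $(c_\rho/(G_c\eps))^{1/2}\bu(x_0+\eps x)$. Let
$$
A=\rho\Delta^2-\Delta+1,\qquad\nu_k=Av_k,\qquad f_k=(1-v_k)_+W(\strain(\bu_k)).
$$
The conditions in Definition \ref{d.chain} become
\begin{equation}\label{e.chain}
{\rm div}\Big(\big((1-\tilde v_k)_+^2+\eta\big)\,\partial W(\strain(\bu_k))\Big)=0,\qquad \nu_k\ge f_k\ge0\qquad(k\ge1).
\end{equation}
The quantities $\K_\eps$ and $\D_\eps^\theta$ are $\eps$ times $\K:=\K_1$ and
$$
\D^\theta(U):=\frac1{c_\rho}\int_U\Big(\max_k\delta_k-\theta\Big)_+^2dx+\frac2{c_\rho}\sum_k\int_U\delta_k\,d(\nu_k-f_k).
$$
We write $x=(x_1,x_2)$. Unless otherwise stated, constants depend only on $\rho$, $\mu$ and $\kappa$.

\subsection{Optimal profile}

\begin{lemma}\label{l.profile}
Problem \eqref{e.crho} has a unique minimizer $w_*$, and minimizing sequences converge to it in $H^2(\R)$. Every $0\le w\in H^2(\R)$ satisfies $K(w)\ge c_\rho(\max w)^2$. Moreover, for some $c,\gamma>0$,
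\begin{equation}\label{e.profile}
0\le w_*(t)\le Ce^{-\gamma|t|},\qquad 1-w_*(t)\ge c\min\{t^2,1\},
\end{equation}
and $w_*Aw_*$ is $c_\rho$ times the Dirac mass at $0$.
\end{lemma}

\begin{proof}
The functional $K$ is the square of a Hilbert norm and the admissible set is closed and convex. This gives the first statement, and shows that $w_*$ is even. The bound on $K(w)$ follows by translation and homogeneity. It implies that $\max w_*=1$ and, by uniqueness, that the maximum is attained only at $0$.

By minimality, $Aw_*$ is a non-negative measure which vanishes on $\{0<w_*<1\}$. Hence $w_*''$ is continuous, and $w_*Aw_*$ is concentrated at $0$, with mass $K(w_*)=c_\rho$.

Let $R_*\in(0,+\infty]$ be the first positive zero of $w_*$. If $R_*$ is finite, then $w_*'(R_*)=0$. By minimality $w_*$ vanishes beyond $R_*$, and thus $w_*''(R_*)=0$. If $R_*=+\infty$, then $w_*$ is a square integrable solution on $\R_+$ of an equation with constant coefficients, so it decays exponentially together with its derivatives. In both cases the first integral
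$$
\rho\,(2w_*'w_*'''-|w_*''|^2)-|w_*'|^2+w_*^2
$$
vanishes on $(0,R_*)$. Evaluating it at $0$ gives $w_*''(0)=-\rho^{-1/2}$, and \eqref{e.profile} follows.
\end{proof}

We will compare $\K$ with $K$ as follows. Let $Q$ be open, $\zeta\in C_c^\infty(Q;[0,1])$ with $|\nabla\zeta|+|D^2\zeta|\le t\le1$, and $\hat v=\zeta v$. Since $\int|D^2\hat v|^2=\int|\Delta\hat v|^2$, we have
\begin{equation}\label{e.slice}
\int_\R K(\hat v(x_1,\cdot))\,dx_1+\int_{\R^2}\left(|\partial_1\hat v|^2+\rho|\nabla\partial_1\hat v|^2\right)dx\le(1+Ct)\,c_\rho\,\K(v;Q).
\end{equation}

\subsection{Monotone sequences of supersolutions}

In this subsection $L=\rho\Delta^2-\beta\Delta$ with $0\le\beta\le1$, and constants do not depend on $\beta$. We set
$$
S(z)=|z|+|\nabla z|+|D^2z|+|\nabla\Delta z|,\qquad [\chi,T]z=\chi Tz-T(\chi z).
$$
Note that
\begin{equation}\label{e.comm}
|[\chi,L]z|\le C\,S(z)\max_{1\le i\le4}|D^i\chi| .
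\end{equation}

\begin{lemma}\label{l.reg}
Let $z\in H^2(B_5)$ satisfy $|z|\le M$ and $m:=Lz+M\ge0$. Define
$$
I(x)=\int_{B_4}\frac{dm(y)}{|x-y|},\qquad J(x)=\int_{B_4}\log\frac8{|x-y|}\,dm(y).
$$
Then $m(B_4)+\|z\|_{C^{1,2/3}(B_3)}\le CM$ and, a.e.\ in $B_3$,
$$
S(z)\le C(M+I),\qquad 0\le J\le CM-2\pi\rho\,\Delta z .
$$
\end{lemma}

\begin{proof}
By homogeneity let $M=1$. Testing $m$ with a cut-off function gives $m(B_4)\le C$. The function
$$
F=\rho\Delta z-\beta z+J/2\pi
$$
satisfies $\Delta F=-1$ in $B_4$, and is uniformly bounded as a distribution of order two. Therefore $F$ and its derivatives are bounded in $B_{7/2}$. This gives the bound on $J$. Since $J$ is bounded in $L^6$, it also gives an interior bound for $z$ in $W^{2,6}\subset C^{1,2/3}$. Differentiating $F$, we obtain $|\nabla\Delta z|\le C(1+I)$.

Finally, let $G(x)=\frac14|x|^2(1+\log(8/|x|))$, so that $\Delta G=\log(8/|x|)$. The Laplacian of $\rho z+\frac1{2\pi}G*(m|_{B_4})$ is $F+\beta z$, which is bounded in $C^1$. Hence this function is bounded in $C^2(B_3)$. As $|D^2G|\le C/|x|$ in $B_8$, we get $|D^2z|\le C(1+I)$.
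\end{proof}

The next estimate bounds the energy dissipated along a monotone sequence by a constant which does not depend on the number of steps.

\begin{lemma}\label{l.diss}
Let $z_0\le z_1\le\dots\le z_N$ in $H^2(B_5)$ satisfy $|z_k|\le M$ and $m_k:=Lz_k+M\ge0$. Set $\delta_k=z_k-z_{k-1}$ and $\bar z_k=\frac12(z_k+z_{k-1})$. Then
$$
\sum_{k=1}^N\int_{B_1}\delta_k\,dm_k+\sum_{k=1}^N\int_{B_1}\delta_k\,S(\bar z_k)\,dx\le CM^2 .
$$
\end{lemma}

\begin{proof}
Let $M=1$. The functions $\bar z_k$ satisfy the hypotheses of Lemma \ref{l.reg}; we denote by $\bar m_k$, $I_k$, $J_k$ the corresponding objects. By monotonicity, $\sum_k\delta_k\le2$.

For a formally symmetric operator $T$ and a cut-off function $\chi$, telescoping gives
\begin{equation}\label{e.tele}
2\sum_k\langle\chi T\bar z_k,\delta_k\rangle=\langle\chi Tz_N,z_N\rangle-\langle\chi Tz_0,z_0\rangle+\sum_k\langle[\chi,T]\bar z_k,\delta_k\rangle .
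\end{equation}
We apply \eqref{e.tele} to operators of order two, three and four, so that each commutator is controlled by the previous step. In each case $\chi Tz_k$ is a measure of bounded mass, by Lemma \ref{l.reg}. Hence the first two terms on the right-hand side are bounded.

{\bf I.} Let $T=-\Delta$, with $\chi=1$ on $B_{5/2}$ and supported in $B_3$. Since $\nabla\bar z_k$ is bounded, $|[\chi,T]\bar z_k|\le C$. As $J_k\le C+2\pi\rho\,T\bar z_k$, we obtain
\begin{equation}\label{e.J}
\sum_k\int_{B_{5/2}}\delta_kJ_k\,dx\le C .
\end{equation}

{\bf II.} Let $Tz=P*Lz$, where $P(x)=|x|^{-1}$ for $|x|<1/2$ and $P=0$ elsewhere. Let $\chi=1$ on $B_{3/2}$ be supported in $B_2$. The commutator is supported in $B_{5/2}$ and reads
$$
[\chi,T]\bar z_k(x)=\int(\chi(x)-\chi(y))P(x-y)\,d(L\bar z_k)(y)+P*\big([\chi,L]\bar z_k\big)(x).
$$
The first term is bounded, since $\chi$ is Lipschitz. By \eqref{e.comm}, the second is at most $C\,P*((1+I_k)1_{B_2})$. This is at most $C(1+J_k)$, because
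$$
\int_{B_2}\frac{dy}{|x-y|\,|y-y'|}\le C\Big(1+\log\frac8{|x-y'|}\Big)\qquad\text{for }x\in B_{5/2},\ y'\in B_4 .
$$
Moreover $I_k\le C+T\bar z_k$ in $B_2$. Thus \eqref{e.tele} and \eqref{e.J} yield
\begin{equation}\label{e.I}
\sum_k\int_{B_{3/2}}\delta_kI_k\,dx\le C ,
\end{equation}
which bounds the second sum in the statement.

{\bf III.} Let $T=L$, with $\chi=1$ on $B_1$ and supported in $B_{3/2}$. By \eqref{e.comm} and \eqref{e.I}, we get $\sum_k\int\chi\delta_k\,d\bar m_k\le C$. We conclude because $0\le m_k\le2\bar m_k$.
\end{proof}

\subsection{A Liouville theorem}

The following statement is a form of Saint-Venant's principle: an elastic field which decays away from a line cannot carry any load. No condition is prescribed on the set where the stiffness vanishes.

\begin{lemma}\label{l.liouville}
Let $\varphi\in C^1(\R^2)$ satisfy $c\min\{x_2^2,1\}\le\varphi\le1$ for some $c>0$. Let $\bu\in H^1_{\rm loc}(\{\varphi>0\};\R^2)$ solve ${\rm div}(\varphi^2\,\partial W(\strain(\bu)))=0$ in $\{\varphi>0\}$. Assume that, for some $\gamma>0$,
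\begin{equation}\label{e.decay}
\int_{B_1(p)}\varphi\,|\strain(\bu)|^2dx\le Ce^{-\gamma|p_2|}\qquad\text{for every }p\in\R^2 .
\end{equation}
Then $\strain(\bu)=0$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\bu$ and $\varphi$.

{\bf I.} Consider the squares $Q_{ik}=(i,i+2)\times(k,k+2)$, with integers $i$ and $k\ge1$. By the Korn--Poincar\'e inequality there are infinitesimal rigid motions $\ba_{ik}$ with $\|\bu-\ba_{ik}\|_{L^2(Q_{ik})}\le Ce^{-\gamma k/2}$. Comparing overlapping squares, we see that $\ba_{ik}$ converges, as $k\to+\infty$, to a rigid motion $\ba^+$ independent of $i$, and that
$$
\|\bu-\ba^+\|_{L^2(Q_{ik})}\le Ce^{-\gamma k/2}.
$$
To reach the axis $\{x_2=0\}$ we use Hardy's inequality
$$
\int_0^1F^2dt\le C\int_0^2t^2|F'|^2dt+C\int_1^2F^2dt .
$$
We apply it to $F(t)=(\bu-\ba^+)((x_1,0)+t\bxi)\cdot\bxi$, for $\bxi=(\pm1,1)$. Here $F'=\strain(\bu)\bxi\cdot\bxi$ and $t^2\le C\varphi$, so the right-hand side is controlled by \eqref{e.decay} after integration in $x_1$. The lower half-plane is treated in the same way and gives a rigid motion $\ba^-$. Writing $\ba=\ba^\pm$ for $\pm x_2>0$, we have
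\begin{equation}\label{e.column}
\|\bu-\ba\|_{L^2((i,i+1)\times\R)}\le C\qquad\text{for every }i\in\mathbb Z .
\end{equation}

{\bf II.} Write $\ba=(\alpha-\omega x_2,\ q(x_1))$, where $\alpha$ and $\omega$ are constant and $q$ is affine with $q'=\omega$, separately in each half-plane. Let $\chi(x_1)=\chi_0(x_1/R)$, where $R\ge1$ and $\chi_0$ is a cut-off function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Define
$$
\bw=\chi\bu-(x_2\chi'q,\ 0)=\chi\,(\bu-\ba)+\big(\chi\alpha-x_2(\chi q)',\ \chi q\big).
$$
The term $x_2\chi'q$ is locally Lipschitz across the axis, so $\bw\in H^1_{\rm loc}(\{\varphi>0\};\R^2)$. In each half-plane, the only non-zero strain component of the last vector field is $\chi'\alpha-x_2(\chi q)''$. Therefore
\begin{equation}\label{e.ew}
|\strain(\bw)-\chi\strain(\bu)|\le\frac CR\,\big(|\bu-\ba|+1+|x_2|\big)\,1_{\{R\le|x_1|\le2R\}} .
\end{equation}

We test the equation with $\bw$, multiplied by a cut-off function in $x_2$ and by $\vartheta(\varphi/s)$. Here $\vartheta$ is smooth, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,+\infty)$. The term containing $\vartheta'$ is bounded by the integral of $C\varphi|\strain(\bu)||\bw|$ over a bounded part of $\{0<\varphi\le2s\}$. It tends to zero with $s$, since $\varphi|\strain(\bu)|$ and $\bw$ belong to $L^2_{\rm loc}(\R^2)$. The cut-off in $x_2$ is then removed by \eqref{e.decay}. Using \eqref{e.ew}, we arrive at
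$$
\int\chi\,\varphi^2W(\strain(\bu))\,dx\le\frac CR\sum_{R-1\le|i|\le2R}b_i,\qquad
b_i=\int_{(i,i+1)\times\R}\varphi^2|\strain(\bu)|\big(|\bu-\ba|+1+|x_2|\big)\,dx .
$$
By \eqref{e.decay} and \eqref{e.column} the numbers $b_i$ are bounded. Letting $R\to+\infty$, it follows that $\varphi\,\strain(\bu)\in L^2(\R^2)$. This and the uniform decay in $x_2$ imply that $b_i\to0$ as $|i|\to+\infty$. Letting $R\to+\infty$ once more gives the claim.
\end{proof}

\section{Proof of the main result}\label{s.proof}

\subsection{The optimal profile cannot be reached by small steps}

\begin{proposition}\label{p.nowake}
There is no sequence of chains, satisfying \eqref{e.chain} in balls $B_{R_j}$ with $R_j\to+\infty$ and $\eta=\eta_j\to0$, such that as $j\to+\infty$:
\begin{itemize}
\item[\rm(i)] the final phase field $v_N$ converges to $w_*(x_2)$ locally uniformly;
\item[\rm(ii)] $v_0\to0$ and $\max_k\delta_k\to0$ in $L^2_{\rm loc}(\R^2)$;
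\item[\rm(iii)] $\sum_k\int_{B_R}\delta_k\,d(\nu_k-f_k)\to0$ for every $R$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that such a sequence exists. The dependence on $j$ is omitted, and every estimate is meant for $j$ large enough.

For $p\in\R^2$ let $M_p=\sup_{B_5(p)}v_N$. By (i) and \eqref{e.profile},
\begin{equation}\label{e.Mp}
\limsup_jM_p\le\min\{1,Ce^{-\gamma|p_2|}\}.
\end{equation}
For $k\ge1$ we have $0\le v_k\le M_p$ in $B_5(p)$. Taking $\beta=1$, we also have $Lv_k+M_p\ge\nu_k\ge0$ there. Thus Lemma \ref{l.reg} gives
\begin{equation}\label{e.apriori}
\int_{B_1(p)}f_k\,dx\le\nu_k(B_1(p))\le CM_p,\qquad\|v_k\|_{C^{1,2/3}(B_3(p))}\le C .
\end{equation}
Together with (ii), this shows that $v_1\to0$ and $\max_{k\ge2}\delta_k\to0$ locally uniformly. In the rest of the proof, sums and maxima are taken over $2\le k\le N$.

{\bf I.} {\it The driving force vanishes where the material is not broken.} We claim that, for all $R,\tau>0$,
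\begin{equation}\label{e.force}
\max_k\ \sup\{f_k(x):x\in B_R,\ v_k(x)\le1-\tau\}\to0 .
\end{equation}
If not, along a subsequence there are indices $k_j$ and points $x_j\to x_*$ such that $v_{k_j}(x_j)\le1-\tau$ and $f_{k_j}(x_j)$ stays away from zero. By \eqref{e.apriori} we may assume that $v_{k_j}$ and $\tilde v_{k_j}$ converge in $C^1_{\rm loc}$. They have the same limit $v$, and $0\le v\le w_*(x_2)$. By \eqref{e.profile}, the function $\varphi=1-v$ satisfies $c\min\{x_2^2,1\}\le\varphi\le1$. Moreover $\varphi(x_*)\ge\tau$.

On compact subsets of $\{\varphi>0\}$, the strains $\strain(\bu_{k_j})$ are bounded in $L^2$, by \eqref{e.apriori}. There, the coefficients of the elastic system in \eqref{e.chain} are uniformly positive and bounded in $C^1$. We subtract rigid motions in each component of $\{\varphi>0\}$ and apply Korn's inequality and the interior Schauder estimates for systems \cite[Chapter 5]{GM}. Up to a subsequence, $\bu_{k_j}$ converges in $C^1_{\rm loc}(\{\varphi>0\})$ to a solution $\bu$ of ${\rm div}(\varphi^2\partial W(\strain(\bu)))=0$, with $\strain(\bu)(x_*)\neq0$. By Fatou's lemma, \eqref{e.Mp} and \eqref{e.apriori} imply \eqref{e.decay}. This contradicts Lemma \ref{l.liouville}.

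{\bf II.} {\it No energy is dissipated.} We claim that, for every $R\ge1$,
\begin{equation}\label{e.nodiss}
\sum_k\int_{B_R}\delta_k\,d\nu_k\to0 .
\end{equation}
Fix a small $\tau>0$. By (iii) and \eqref{e.force}, and since $\sum_k\delta_k\le v_N$, the sets $\{v_k<1-\tau\}$ give a vanishing contribution. It remains to estimate the contribution of the sets $\{v_k\ge1-\tau\}$.

In $B_{R+1}$ we have $v_N\le w_*(x_2)+\tau$. By \eqref{e.profile}, the sets $B_R\cap\{v_k\ge1-\tau\}$ all lie in the strip $\{|x_2|\le C\tau^{1/2}\}$. Let $\ell=\tau^{3/5}$, and cover the part of this strip inside $B_R$ by at most $CR\,\tau^{1/2}\ell^{-2}$ balls of radius $\ell$.

Let $B_\ell(p)$ be one of these balls. Let $k_0\ge2$ be the first index, if there is one, for which $v_{k_0}(q)\ge1-\tau$ at some $q\in B_\ell(p)$. The function $F=1+\tau-v_{k_0}$ is non-negative in $B_{R+1}$ and satisfies $F(q)\le2\tau$. By \eqref{e.apriori}, for $|y|\le6\ell$,
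$$
F(q+y)\le F(q+y)+F(q-y)\le2F(q)+C\ell^{5/3}\le C\tau .
$$
By monotonicity, and since $\delta_{k_0}\le\tau$, we deduce that
$$
|v_k-1|\le C\tau\quad\text{in }B_{5\ell}(p),\qquad\text{for every }k\ge k_0-1 .
$$
For these $k$, the functions $z_k(y)=\tau^{-1}(v_k(p+\ell y)-1)$ are thus uniformly bounded in $B_5$. With $\beta=\ell^2$ they satisfy
$$
Lz_k+\ell^4\tau^{-1}v_k(p+\ell\,\cdot)=\ell^4\tau^{-1}(Av_k)(p+\ell\,\cdot)\ge0,\qquad\text{where }\ 0\le\ell^4\tau^{-1}v_k\le2 .
$$
We apply Lemma \ref{l.diss}, with $M$ independent of $\tau$ and $j$, and scale back. This gives
$$
\sum_{k\ge k_0}\int_{B_\ell(p)}\delta_k\,d\nu_k\le C\,\tau^2\ell^{-2}.
$$
Summing over the balls, the upper limit of the sum in \eqref{e.nodiss} is at most $CR\,\tau^{5/2}\ell^{-4}=CR\,\tau^{1/10}$. Since $\tau$ is arbitrary, \eqref{e.nodiss} follows.

{\bf III.} {\it Energy balance.} Let $\chi=\chi_1^4$, where $\chi_1(x)=\chi_0(x/R)$ and $\chi_0$ is a cut-off function equal to $1$ on $B_1$ and supported in $B_2$. Let $\bar v_k=\frac12(v_k+v_{k-1})$. As in \eqref{e.tele},
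\begin{equation}\label{e.balance}
2\sum_k\langle\chi A\bar v_k,\delta_k\rangle=\int\chi v_N\,d\nu_N-\int\chi v_1\,d\nu_1+\sum_k\langle[\chi,A]\bar v_k,\delta_k\rangle .
\end{equation}
By (i), \eqref{e.apriori} and Lemma \ref{l.profile}, the first integral tends to $c_\rho\int\chi(x_1,0)\,dx_1\ge2c_\rho R$. The second tends to zero. By \eqref{e.comm} and Lemma \ref{l.diss}, applied in unit balls with integer centers, the last sum is bounded in modulus by
$$
\frac CR\sum_{p\in\mathbb Z^2,\ |p|\le2R+1}M_p^2 .
$$
By \eqref{e.Mp}, the upper limit of this quantity is at most a constant $C_*$ independent of $R$. Hence the lower limit of the right-hand side of \eqref{e.balance} is at least $2c_\rho R-C_*$.

We now bound the left-hand side from above. For every $\delta\in H^2(B_{2R})$ and $t>0$, integration by parts and Young's inequality give
\begin{gather*}
\langle\chi A\delta,\delta\rangle\ge\frac\rho2\int\chi_1^4|\Delta\delta|^2dx-C\int\chi_1^2|\nabla\delta|^2dx-C\int_{B_{2R}}\delta^2dx,\\
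\int\chi_1^2|\nabla\delta|^2dx\le t\int\chi_1^4|\Delta\delta|^2dx+C_t\int_{B_{2R}}\delta^2dx .
\end{gather*}
Choosing $t$ small, we get $\langle\chi A\delta,\delta\rangle\ge-C\int_{B_{2R}}\delta^2dx$. Since $A\bar v_k=\nu_k-\frac12A\delta_k$, it follows that
$$
\sum_k\langle\chi A\bar v_k,\delta_k\rangle\le\sum_k\int_{B_{2R}}\delta_k\,d\nu_k+C\int_{B_{2R}}v_N\,\max_k\delta_k\,dx .
$$
The right-hand side tends to zero by \eqref{e.nodiss}. Therefore $2c_\rho R\le C_*$ for every $R\ge1$, which is absurd.
\end{proof}

\subsection{Lower bound in a rectangle}

\begin{proposition}\label{p.rect}
There exists $\theta\in(0,1)$ with the following property. Consider a chain satisfying \eqref{e.chain} in $Q=(-a,a)\times(-2b,2b)$, with $a,b\ge1/\theta$ and $\eta\le\theta$. Let
$$
X=\Big\{x_1\in(-a,a):\max_{|x_2|\le b}v_N(x_1,x_2)\ge1-\theta\Big\}.
$$
If $|X|\ge2(1-\theta)a$ and $\int_Qv_0^2\,dx\le\theta a$, then $\K(v_N;Q)+\D^\theta(Q)\ge2(1+\theta)a$.
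\end{proposition}

\begin{proof}
Suppose that the statement fails along a sequence $\theta\to0$. Let $a'=(1-\sqrt\theta)a$. Choose $\zeta\in C_c^\infty(Q;[0,1])$ equal to $1$ on $Q'=(-a',a')\times(-\frac32b,\frac32b)$, with $|\nabla\zeta|+|D^2\zeta|\le C\sqrt\theta$. Set $\hat v=\zeta v_N$ and $k(x_1)=K(\hat v(x_1,\cdot))$.

By Lemma \ref{l.profile}, $k\ge(1-\theta)^2c_\rho$ a.e.\ in $X\cap(-a',a')$. On the other hand, we are assuming that $\K(v_N;Q)+\D^\theta(Q)<2(1+\theta)a$. Comparing these two bounds by means of \eqref{e.slice}, we find that
$$
\Xi(Y):=\int_Y|k-c_\rho|\,dx_1+|Y\setminus X|+\int_{Q\cap(Y\times\R)}\left(|\partial_1\hat v|^2+|\nabla\partial_1\hat v|^2+v_0^2\right)dx+\D^\theta\big(Q\cap(Y\times\R)\big)
$$
satisfies $\Xi((-a',a'))\le C\sqrt\theta\,a$.

Let $R=\theta^{-1/4}$. Divide $(-a',a')$ into equal intervals, of length between $4R$ and $8R$. One of them, say $Y$, satisfies $\Xi(Y)\le C\theta^{1/4}$. Hence, within distance one from the center of $Y$, there is $x_1^0\in X$ with $k(x_1^0)\le c_\rho+C\theta^{1/4}$. Choose $|x_2^0|\le b$ with $v_N(x_1^0,x_2^0)\ge1-\theta$, and move the origin to $(x_1^0,x_2^0)$. The ball $B_R$ is then contained in $Q'\cap(Y\times\R)$.

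By Lemma \ref{l.profile}, $\hat v(0,0)\to1$. Therefore $\hat v(0,\cdot)/\hat v(0,0)$ is a minimizing sequence for \eqref{e.crho}, and $\hat v(0,\cdot)\to w_*$ in $H^2(\R)$. Since $\Xi(Y)\to0$, the functions $v_N$ are bounded in $H^2_{\rm loc}(\R^2)$ and converge to $w_*(x_2)$ in $L^2_{\rm loc}$, hence locally uniformly. This is condition (i) of Proposition \ref{p.nowake}. Conditions (ii) and (iii) also follow from $\Xi(Y)\to0$ and $\theta\to0$. We have reached a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t.main} and of its corollaries}\label{s.end}

We return to the original variables, and take $\theta$ from Proposition \ref{p.rect}.

\begin{proof}[Proof of Theorem \ref{t.main}]
We may assume that the liminf is a finite limit, and that the measures $\K_\eps(v^\eps;\cdot)+\D_\eps^\theta$ converge weakly$^*$ in $U$ to a measure $m$. It is enough to prove that $m\ge(1+\theta)\H^1$ on $J_{\bu}\cap U$, for each of the functions $\bu$ which define $\Gamma$. By the density theorem \cite[Theorem 2.56]{AFP}, this follows if we show that
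\begin{equation}\label{e.density}
\liminf_{r\to0}\frac{m(B_r(x_0))}{2r}\ge1+\theta
\end{equation}
for all but countably many $x_0\in J_{\bu}\cap U$.

Let $\bu^\eps\to\bu$ in measure, with bounded elastic energies. Up to a subsequence, $\psi_\eps(v^\eps)W(\strain(\bu^\eps))\,dx$ converges weakly$^*$ to a finite measure $m_e$. Let $x_0\in J_{\bu}\cap U$ not be an atom of $m_e$, and let $\bn$ be the normal to the jump at $x_0$. Fix a small $s>0$, and a unit vector $\bxi$ such that
$$
|\bxi-\bn|<s/4,\qquad d:=|(\bu^+-\bu^-)\cdot\bxi|>0 .
$$
Use coordinates in which $x_0=0$ and $\bxi=(0,1)$. Define
$$
Q=(-r,r)\times(-2sr,2sr),\qquad Q^\pm=\{|x_1|<r,\ sr/2<\pm x_2<sr\}.
$$
The rectangles $Q^\pm$ lie on opposite sides of the line $\bn^\perp$. Take $r$ small, and then $\eps$ small. By the definition of approximate limits, for all $x_1\in(-r,r)$ outside a set of measure $\theta r$, the vertical line through $x_1$ contains points of both $Q^\pm$ at which $|\bu^\eps-\bu^\pm|<d/4$.

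Suppose that $v^\eps<1-\theta$ on such a line, for $|x_2|\le sr$. Then, for a.e.\ such line,
$$
\frac{d^2}4\le\Big(\int_{-sr}^{sr}|\partial_2u_2^\eps|\,dx_2\Big)^2\le\frac{Cr}{\theta^2}\int_{-sr}^{sr}\psi_\eps(v^\eps)W(\strain(\bu^\eps))\,dx_2 .
$$
Hence these lines correspond to a set of $x_1$ of measure at most $Cr\,(\theta d)^{-2}(m_e(\overline Q)+o(1))$, where $o(1)\to0$ as $\eps\to0$. This is less than $\theta r$, for $r$ and then $\eps$ small.

Since $\K_\eps(v_0^\eps;U)\to0$ and $\eta_\eps\to0$, all the hypotheses of Proposition \ref{p.rect} hold after rescaling, with $a=r/\eps$ and $b=sr/\eps$. We obtain $m(\overline Q)\ge2(1+\theta)r$. As $\overline Q\subset B_{(1+2s)r}$ and $s$ is arbitrary, \eqref{e.density} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.steady}]
For (S1) the defect vanishes in $U$, by \eqref{e.defect}, and the claim is Theorem \ref{t.main}.

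For (E), fix $\eps$ and an open set $U'\Subset U$. Sampling the evolution at times $0=t_0<\dots<t_N=T$ gives a chain. If the partition is fine enough, its increments are smaller than $\theta$ in $U'$. Let $0\le\chi\in C_c^\infty(\Omega)$ be equal to $1$ on $U'$. Since $\dot v\lambda=0$,
$$
\sum_k\int\chi\delta_k\,d\lambda(t_k)=\sum_k\int_{t_{k-1}}^{t_k}\langle\lambda(t_k)-\lambda(t),\chi\dot v(t)\rangle\,dt .
$$
This tends to zero with the size of the partition, because $\lambda$ is continuous in time with values in $H^{-2}_{\rm loc}$, while $\chi\dot v\in L^1(0,T;H^2)$. Thus we can choose the partition so that $\D_\eps^\theta(U')\le\eps$. We apply Theorem \ref{t.main} in $U'$, and let $U'$ increase to $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.scheme}]
The energy $\E_\eps(\bu_k,\cdot)$ is convex and $\K_\eps$ is quadratic. Hence the minimality of $v_k$, followed by that of $\bu_k$, gives
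$$
\F_\eps(\bu_k,v_k)+G_c\K_\eps(\delta_k)\le\F_\eps(\bu_k,v_{k-1})\le\F_\eps(\bu_{k-1}+\bg_k-\bg_{k-1},v_{k-1}).
$$
Summing over $k$ and using \eqref{e.defect}, we get
\begin{equation}\label{e.work}
\mathcal W_\eps-\E_\eps(\bu_N,v_N)\ge G_c\big(\K_\eps(v_N)-\K_\eps(v_0^\eps)+\D_\eps^\theta(\Omega)\big).
\end{equation}

For $s>0$ let $O_s=\{x\in\Omega:{\rm dist}(x,\Gamma_0)<s\}$ and $U_s=\Omega\setminus\overline{O_s}$. Up to an arbitrarily small length, $\Gamma_0$ is covered by finitely many disjoint rectangles in $O_s$, each having a piece of $\Gamma_0$ as its axis. We apply \eqref{e.slice}, rescaled, and Lemma \ref{l.profile} in each rectangle. This shows that
$$
\liminf_{\eps\to0}\K_\eps(z^\eps;O_s)\ge\H^1(\Gamma_0)\qquad\text{whenever }z^\eps\ge0\text{ in }\Omega\text{ and }z^\eps\ge1\text{ on }\Gamma_0 .
$$
Taking $z^\eps=v_0^\eps$ and recalling \eqref{e.init}, we obtain $\K_\eps(v_0^\eps;U_s)\to0$. Now take $z^\eps=v_N$, and use Theorem \ref{t.main} in $U_s$. The lower limit of the right-hand side of \eqref{e.work} is then at least $(1+\theta)G_c\H^1(\Gamma\cap U_s)$. Letting $s\to0$ concludes the proof.
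\end{proof}

\section{Conclusions}\label{s.concl}

For the fourth-order $AT_2$ model considered here, the optimal profile which fixes the normalization of the energy cannot be left behind by a continuously growing crack. The effective toughness of steady-state propagation exceeds $G_c$ by a fixed factor, and the staggered scheme with irreversibility at each iteration violates Griffith's energy balance in the limit. Thus, for this model, $\Gamma$-convergence alone does not calibrate the toughness of an evolution. This provides a reason, independent of the mesh, to prefer models with an elastic limit, as recommended in \cite{GMNPR}.

Several questions are not settled by our argument. The constant $\theta$ is obtained by compactness, and we do not identify the actual limit toughness. For second-order models, in three dimensions, or in the presence of the upper constraint $v\le1$, the regularity used in step II of Proposition \ref{p.nowake} is not available, and we expect but do not prove the same conclusion. Energy splits are not covered either. Finally, for $AT_1$ the sound material can carry a stress up to the elastic limit, so the decay \eqref{e.decay} is lost. Whether the fourth-order $AT_1$ model of \cite{GMNPR} propagates cracks with exactly the toughness $G_c$ remains open.

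\end{document}
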